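\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}


\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PT}{\mathcal{P}}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title{Non-Uniqueness of the Binding Threshold for Polarons and Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the Coulomb repulsion $U$ is strong enough to break up a system of $N$ polarons. Does the system stay unbound when $U$ is increased further? Frank, Lieb and Seiringer raised this question for Fr\"ohlich's model. We prove that the answer can be no when the conduction band has two valleys. With finitely many valleys, binding can disappear and reappear in any prescribed pattern within an interval of physical values of $U$. This holds for the quantized field as well as in the Pekar-Tomasevich approximation. We also obtain arbitrary patterns for three electrons in the field of fixed nuclei with small charges. The proof for polarons rests on two facts: polarons of very different masses do not bind to each other, and a strongly anisotropic valley supports much larger multi-polarons than an isotropic one. The case of a single valley remains open.
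\end{abstract}

\maketitle

\section{Introduction}

We study the set of values of the electron-electron repulsion $U$ for which a given number of electrons is bound, either by the polarization of a crystal or by fixed nuclei. One expects this set to be an interval, ending at a single critical value $U_c$. Frank, Lieb and Seiringer \cite{FLS} determined what happens to a multi-polaron at a critical value, and pointed out that its uniqueness is an open problem. The same problem for atoms is stated in \cite{BFLS}.

Our conclusion is that no general principle of this kind exists. \emph{Increasing the repulsion can bind a system that was unbound, and this can happen as often as one likes.} We first demonstrate this for a three-electron molecule, where the geometry of the nuclei is at our disposal. The polaron problem is harder, since it is translation invariant and there is no external potential to design.

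The Hamiltonian of $N$ electrons in a polar crystal is \cite{Fr}
\begin{equation}\label{eq:ham}
H^{(N)}_U=\sum_{i=1}^N\big(t_i-\sqrt\alpha\,\phi(x_i)\big)+H_f+U\,V_C(X)\,,
\qquad V_C(X)=\sum_{i<k}\frac1{|x_i-x_k|}\,.
\end{equation}
Here $X=(x_1,\dots,x_N)$, the operator $H_f=\int dk\,a^\dagger(k)a(k)$ acts on the bosonic Fock space $\F$ over $L^2(\R^3)$, and
$$
\phi(x)=\frac1{\sqrt2\pi}\int_{\R^3}\frac{dk}{|k|}\left(e^{ikx}a(k)+e^{-ikx}a^\dagger(k)\right).
$$
The kinetic energy $t$ comes from expanding the conduction band around its local minima, which are called valleys. With $J$ valleys and $p=-i\nabla$ we take
\begin{equation}\label{eq:band}
t=\bigoplus_{j=1}^J\left(\frac{p_\perp^2+\sigma_j\,p_z^2}{m_j}+\Delta_j\right)
\qquad\text{on}\qquad \bigoplus_{j=1}^J L^2(\R^3;\C^2)\,,
\end{equation}
where $p_\perp$ denotes the first two components of $p$ and $p_z$ the third. We call the list of masses $m_j>0$, anisotropies $0<\sigma_j\le1$ and band edges $\Delta_j\in\R$ a \emph{band structure}. The model considered in \cite{FLS} has one valley, with $t=p^2$.

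Let $E^{(N)}_U$ be the bottom of the spectrum of $H_U^{(N)}$ and let
$$
\widetilde E^{(N)}_U=\min_{1\le n\le N-1}\big(E^{(n)}_U+E^{(N-n)}_U\big)\,.
$$
Moving two clusters apart shows that $E_U^{(N)}\le\widetilde E_U^{(N)}$; see \cite{GM}. The system is \emph{bound} if this inequality is strict. The physical range of parameters is $U>2\alpha$.

\emph{A note on particle statistics.} Our polarons are fermions of spin $1/2$, and the Pauli principle is used in the proof. The result on molecules holds for bosons as well.

The following is known about the one-valley model and its strong coupling version, the Pekar-Tomasevich (PT) approximation \cite{PT}.

\begin{enumerate}
\item There is no binding if $U$ is large enough \cite{FLST}. For $N=2$ the critical value is unique, because $E_U^{(2)}$ is monotone in $U$ and $\widetilde E_U^{(2)}$ is constant.
\item In the PT approximation, any given number of polarons binds if $U$ is close enough to $2\alpha$ \cite{Le}. The PT energy is asymptotically exact at strong coupling \cite{LT,AL,AH}.
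\item At a critical value $U_c>2\alpha$ the radius of the system stays finite and then jumps \cite{FLS}. For the atomic analogue see \cite{BFLS} and the references there.
\item At $U=2\alpha$ the PT energy is of order $-N$ for fermions \cite{GM} and of order $-N^{7/5}$ for bosons \cite{BFL}.
\end{enumerate}

For molecules, Di Marino, Lewin and Nenna \cite{DLN} have shown that binding need not be monotone in the \emph{number} of electrons. We shall borrow their scaling.

How can repulsion produce binding? The derivative of the energy with respect to $U$ is the Coulomb energy $\langle V_C\rangle$. A bound state therefore gains on a collection of fragments, as $U$ grows, if the fragments are so compact that they have the larger Coulomb energy. In our construction the fragments live in a heavy isotropic valley, where $N$ polarons are too many to stay together. The bound state lives in a light anisotropic valley. There the electrons escape the Pauli principle by occupying neighboring parallel planes, and the bosonic behavior in item (4) lets much larger clusters form. Neither valley needs to behave strangely on its own.

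We stress what is \emph{not} proved. We do not decide whether $U_c$ is unique for a single valley or for a single point nucleus, which are the cases literally asked about in \cite{FLS,BFLS}. Our examples involve large mass ratios or small nuclear charges, and we do not claim that they describe a particular material. They do show that a proof of uniqueness would have to use more than the form of the interactions.

\section{The three-electron problem}

We begin with the simpler problem. In this section only, $E_U^{(n)}$ is the ground state energy of
\begin{equation}\label{eq:mol}
\sum_{i=1}^n\Big(p_i^2-\sum_s\frac{z_s}{|x_i-R_s|}\Big)+U\,V_C(X)
\end{equation}
for $n$ bosons or spin $1/2$ fermions. Since $E^{(1)}_U$ does not depend on $U$, three is the smallest number of electrons for which uniqueness can fail.

\begin{Theorem}[\textbf{Arbitrary binding patterns for three electrons}]\label{thm:mol}
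Let $K_+$ and $K_-$ be disjoint compact subsets of $[1,5/4]$. There are finitely many points $R_s\in\R^3$ and charges $z_s>0$ such that
$$
E_U^{(3)}<E_U^{(2)}\quad\text{for}\ U\in K_+\,,\qquad E_U^{(3)}=E_U^{(2)}\quad\text{for}\ U\in K_-\,.
$$
\end{Theorem}

As in \cite{DLN}, we use small charges that are far apart. Given a finite set $S\subset\R^3$ and numbers $\beta_s>0$, put $R_s=s/h^2$ and $z_s=2h\sqrt{\beta_s}$ for $s\in S$. After scaling lengths and energies by $h^2$, the one-particle operator in \eqref{eq:mol} becomes $h^2p^2-\sum_s z_s|x-s|^{-1}$, and $U$ is unchanged. We work in these units. A single nucleus then binds an electron with energy $-\beta_s$ in a region of size $h$. This suggests the classical energy
$$
W_U(A)=-\sum_{s\in A}\beta_s+U\sum_{\{s,s'\}\subset A}\frac1{|s-s'|}\,,\qquad A\subset S\,.
$$
Let $w_2(U)$ be its minimum over $|A|\le2$ and $w_3(U)$ its minimum over $|A|=3$.

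\begin{Lemma}[\textbf{Classical limit}]\label{lem:class}
Let $K\subset(0,\infty)$ be compact. If $w_3<w_2$ on $K$, then $E_U^{(3)}<E_U^{(2)}$ on $K$ for all small $h$. If $w_3>w_2$ on $K$, then $E_U^{(3)}=E_U^{(2)}$ on $K$ for all small $h$.
\end{Lemma}

\begin{proof}
All estimates are uniform on $K$. Hydrogenic orbitals, cut off so as to have disjoint supports, give $E_U^{(n)}\le w_n+o(1)$ as $h\to0$, for $n=2,3$.

For a lower bound, let $B_s$ be the ball of small radius $\delta$ around $s$. The IMS localization formula gives
$$
h^2p^2-\sum_sz_s|x-s|^{-1}\ge-\sum_s\beta_s1_{B_s}(x)-C_\delta h\,.
$$
Up to an error $C_\delta h$, the Hamiltonian is therefore bounded below by the function
$$
Y(X)=-\sum_{i,s}\beta_s1_{B_s}(x_i)+UV_C(X)\,.
$$
If two electrons share a ball, then $Y\ge1$ for small $\delta$. Otherwise $Y\ge W_U(A)-C\delta$, where $A$ labels the occupied balls. Hence $E_U^{(2)}\to w_2$, and the first assertion follows.

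Now let $w_3>w_2$. For a lower bound on $E_U^{(3)}$ we may ignore statistics, since this does not change $E^{(2)}_U$. Let $|x|_\infty=\max_i|x_i|$ and fix $\ell$ with $S\subset\{|x|\le\ell/4\}$. Choose a partition of unity $\sum_{i=0}^3\chi_i^2=1$ on $\R^9$ such that $\chi_0$ is supported in $\{|x|_\infty\le2\ell\}$, the other $\chi_i$ are supported in $\{|x|_\infty\ge\ell,\ |x_i|\ge|x|_\infty/2\}$, and $\sum_i|\nabla\chi_i|^2\le C(\ell+|x|_\infty)^{-2}$.

On the support of $\chi_0$, an electron outside all the balls adds at least $U/(4\ell)$ to $Y$. Thus
$$
Y\ge\min\{1,\ w_3,\ w_2+U/(4\ell)\}-C\delta\ge w_2+c
$$
there, with $c>0$, if $\delta$ is small. On the support of $\chi_i$, $i\geq 1$, we drop the kinetic energy of electron $i$ and bound the Hamiltonian from below by $E_U^{(2)}+(U-Ch)/|x|_\infty$. The localization error carries a factor $h^2$, so for small $h$ every region has energy at least $E_U^{(2)}$. The reverse inequality $E_U^{(3)}\le E_U^{(2)}$ always holds.
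\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mol}]
We may assume that both sets are non-empty. Cover $K_+\cup K_-$ by finitely many disjoint closed intervals $I_j\subset[1,5/4]$, each meeting exactly one of the two sets, and call $j$ positive or negative accordingly. Take a concave, piecewise affine function with exactly one kink between any two consecutive intervals, and no other kinks. Its affine pieces $L_j$ have distinct slopes and satisfy $L_j<L_i$ on $I_j$ for $i\ne j$.

Let $\lambda(U)=\frac52U-\frac{19}5$. For small $\eta>0$ define $r_j=1+O(\eta)$ and $b_j=\frac{19}{10}+O(\eta)$ by the identity
$$
\frac{5U}{2r_j}-2b_j=\lambda(U)+\eta L_j(U)\,.
$$
The set $S$ consists of the origin, with $\beta_0=12$, of two \emph{outer} sites $(\pm r_j,0,0)$ with $\beta=b_j$ for each positive $j$, and of one \emph{inner} site $(0,\frac25r_j,0)$ with $\beta=2b_j$ for each negative $j$.

Sets with at most three elements that do not contain the origin have $W_U>-12$. For the others, the value of $W_U+12$ is determined by the remaining elements:
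$$
\begin{array}{ll}
\text{none} & 0\,,\\[2pt]
\text{one outer site} & U-\frac{19}{10}+O(\eta)\,,\\[2pt]
\text{an inner and an outer site} & \lambda+\big(1+\frac5{\sqrt{29}}\big)U-\frac{19}{10}+O(\eta)\,,\\[2pt]
\text{two sites at distance}\ O(\eta) & \ge c/\eta\,,\\[2pt]
\text{the inner site}\ j & \lambda+\eta L_j\,,\\[2pt]
\text{outer sites}\ i,k\ \text{on opposite sides}\quad & \lambda+\frac\eta2(L_i+L_k)+O(\eta^2)\,.
\end{array}
$$
For $1\le U\le\frac54$ and small $\eta$, the first four values exceed $\lambda+\frac1{50}$. Comparing the last two, we find $w_3<w_2$ on $I_j$ if $j$ is positive and $w_3>w_2$ if $j$ is negative. Lemma \ref{lem:class} finishes the proof.
\end{proof}

\section{Many polarons}

We now turn to the Hamiltonian \eqref{eq:ham} and to our main result.

\begin{Theorem}[\textbf{Arbitrary binding patterns for $N$ polarons}]\label{thm:main}
For every $\alpha>0$ there are an integer $N$ and a non-empty open interval $I\subset(2\alpha,\infty)$ with the following property. Given disjoint compact sets $K_+,K_-\subset I$, there is a band structure such that
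$$
E^{(N)}_U<\widetilde E^{(N)}_U\quad\text{for}\ U\in K_+\,,\qquad
E^{(N)}_U=\widetilde E^{(N)}_U\quad\text{for}\ U\in K_-\,.
$$
The same relations hold in the PT approximation. If $K_-$ lies to the left of $K_+$, two valleys suffice.
\end{Theorem}

We note two consequences.
\begin{enumerate}
\item With two valleys, there can be a critical value at which binding \emph{appears} as $U$ increases. There is no binding for large $U$ (see Remark \ref{rem:large}), so the critical value is not unique.
\item For fixed $N$ and $\alpha$, there is no bound on the number of critical values that is independent of the band structure.
\end{enumerate}

In this section we deduce the theorem from four propositions, which are proved afterwards. We need some notation.

We shall use band structures of the form $(m_j/\omega,\sigma_j,\Delta_j/\omega)$, with all $m_j\ge1$ and with $\omega>0$ small. The numbers $\n=(n_1,\dots,n_J)$ of electrons in the different valleys are conserved. After scaling lengths by $\omega$, the Hamiltonian in the \emph{sector} $\n$ becomes $\omega^{-1}(H_\omega+\sum_jn_j\Delta_j)$, where
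\begin{equation}\label{eq:homega}
H_\omega=T+UV_C+\omega H_f-\sqrt\omega\,\Phi(f_X)\,.
\end{equation}
Here $T$ is the sum of the kinetic energies $(p_\perp^2+\sigma_jp_z^2)/m_j$ of the electrons, and
$$
\Phi(f)=a(f)+a^\dagger(f)\,,\qquad f_X=\sum_iv_{x_i}\,,\qquad v_x(k)=\frac{\sqrt\alpha}{\sqrt2\pi}\,\frac{e^{-ikx}}{|k|}\,.
$$
Wave functions are antisymmetric in the electrons of each valley. Note that $T\le\sum_ip_i^2$.

Let $E_\omega(\n)$ be the ground state energy of $H_\omega$, and let $\widetilde E_\omega(\n)$ be the minimum of $E_\omega(\n')+E_\omega(\n'')$ over $\n'+\n''=\n$ with $\n',\n''\ne0$. Let $E^\ell_\omega(\n)$ be the infimum of the energy over states supported in $\{d(X)\le\ell\}$, where
$$
d(X)=\max_{i,k}|x_i-x_k|\,.
$$
We write $\E(\n)$, $\widetilde\E(\n)$ and $\E^\ell(\n)$ for the corresponding quantities for the PT functional
\begin{equation}\label{eq:pt}
\PT[\psi]=\langle\psi|T+UV_C|\psi\rangle-\alpha D(\rho_\psi)\,,\qquad D(\rho)=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\,,
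\end{equation}
where $\rho_\psi$ is the total density of the normalized electron state $\psi$. We have $\E\le\widetilde\E$. All these energies are concave and non-decreasing in $U$, hence continuous for $U>0$. For one valley with $m=1$ and anisotropy $\sigma$, the PT energy of $n$ electrons is denoted by $e_\sigma(n,U)$.

The first proposition says that binding is decided by configurations of bounded diameter. We write $|\n|=\sum_jn_j$.

\begin{proposition}[\textbf{Criterion for break-up}]\label{prop:crit}
For $N\ge2$ and $\epsilon>0$ there are constants $\ell_0$ and $C_0$, depending only on $N$, $\epsilon$ and $\alpha$, such that
\begin{equation}\label{eq:crit}
E_\omega(\n)\ge\min\big\{\widetilde E_\omega(\n)\,,\ E^\ell_\omega(\n)-C_0\ell^{-2}\big\}
\end{equation}
for all $U\ge2\alpha+\epsilon$, $\ell\ge\ell_0$, $\omega>0$ and $2\le|\n|\le N$. The same inequality holds for the PT energies. Moreover, for every $\n$ and $\ell$ one has $E_\omega(\n)\to\E(\n)$ and $E^\ell_\omega(\n)\to\E^\ell(\n)$ as $\omega\to0$, locally uniformly in $U>2\alpha$.
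\end{proposition}

Given a compact interval $\bar I\subset[2\alpha+\epsilon,\infty)$, we call a sector \emph{unstable} on $\bar I$ if there is an $\ell\ge\ell_0$ with
\begin{equation}\label{eq:unstable}
\E^\ell(\n)>\E(\n)+C_0\ell^{-2}\qquad\text{for all}\ U\in\bar I\,.
\end{equation}
This strict inequality carries over to $E_\omega$ for small $\omega$, and it rules out the second alternative in \eqref{eq:crit}. An unstable sector therefore satisfies
\begin{equation}\label{eq:apart}
\E(\n)=\widetilde\E(\n)\qquad\text{and}\qquad E_\omega(\n)\ge\widetilde E_\omega(\n)
\end{equation}
on $\bar I$, for all small $\omega$. The next two propositions exhibit unstable sectors.

\begin{proposition}[\textbf{Heavy and light polarons do not bind}]\label{prop:mixed}
Fix $N$, $\epsilon$, $\bar I$, the anisotropies, and the masses $m_1,\dots,m_{j-1}$. If $m_j$ is large enough, every sector with $0<n_j<|\n|\le N$ and $n_i=0$ for $i>j$ is unstable on $\bar I$.
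\end{proposition}

\begin{proposition}[\textbf{Fission in an isotropic valley}]\label{prop:fission}
There is a constant $C_1$, depending only on $\alpha$, such that if $N\ge2$ and $\epsilon\ge C_1N^{-8/9}$, then the sector with $N$ electrons in one valley with $\sigma_j=1$ is unstable on $\bar I$, whatever the mass $m_j\geq 1$.
\end{proposition}

The last proposition goes in the opposite direction.

\begin{proposition}[\textbf{Large clusters in an anisotropic valley}]\label{prop:large}
There is a $c>0$, depending only on $\alpha$, such that for every sufficiently small $\epsilon>0$ there are $\sigma\in(0,1]$ and $N\ge c\,\epsilon^{-6/5}$ with
\begin{equation}\label{eq:record}
\frac{e_\sigma(N,U)}N<\frac{e_\sigma(n,U)}n\qquad\text{for all}\ 1\le n<N
\end{equation}
at $U=2\alpha+2\epsilon$.
\end{proposition}

All that matters about the exponents is that $6/5>9/8$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
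\emph{Step 1. Choice of $N$ and $I$.} Take $\sigma$ and $N$ from Proposition \ref{prop:large}. For small $\epsilon$ we have $N\geq2$ and $\epsilon\ge C_1N^{-8/9}$. By \cite{Le}, the PT bipolaron with symmetric spatial wave function is bound for $U$ slightly above $2\alpha$. We may therefore also assume that $e_1(2,U)<2e_1(1,U)$ for $U\le2\alpha+3\epsilon$. Fix such an $\epsilon$, and let $I$ be an open interval around $2\alpha+2\epsilon$ such that $\bar I\subset[2\alpha+\epsilon,2\alpha+3\epsilon]$ and \eqref{eq:record} holds on $\bar I$.

\medskip
\emph{Step 2. Monotonicity.} For $s\in\{1,\sigma\}$ let
$$
\mu_s(U)=\min_{1\le n\le N}e_s(n,U)/n\,.
$$
We claim that $\mu_s$ is strictly increasing on $I$. Let $U<U'$, and let $n$ be the smallest minimizer at $U'$. By Step 1, $n\ge2$, and by minimality the $n$ polarons are bound at $U'$. We use the PT version of \eqref{eq:crit} at $U'$, together with $V_C\ge1/\ell$ on $\{d(X)\le\ell\}$, and obtain
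$$
e_s(n,U')\ge e_s(n,U)+(U'-U)\,\ell^{-1}-C_0\ell^{-2}\,.
$$
For large $\ell$ this gives $\mu_s(U')>\mu_s(U)$.

\medskip
\emph{Step 3. The band structure.} Cover $K_+\cup K_-$ by disjoint compact intervals $I_1,\dots,I_J\subset I$, numbered from right to left, each meeting exactly one of the two sets. Call $j$ positive or negative accordingly. Adding a point to $K_+$ if necessary, we may assume that $j=1$ is positive. If $K_-$ lies to the left of $K_+$, we can take $J\le2$. Pick $U_j\in I$ strictly to the right of $I_j$ and, for $j>1$, strictly to the left of $I_{j-1}$.

Let $\sigma_j=\sigma$ for positive $j$ and $\sigma_j=1$ for negative $j$, and put
$$
\Delta_j=-m_j\,\mu_{\sigma_j}(U_j)\,,\qquad G_j(n,U)=e_{\sigma_j}(n,U)-n\,\mu_{\sigma_j}(U_j)\,,
$$
with $G_j(0,U)=0$. By Step 2 and \eqref{eq:record} there are constants $\gamma_j>0$, independent of the masses, such that for $U\in I_j$:
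\begin{enumerate}
\item[(a)] $G_i(n,U)\ge0$ for all $i>j$ and $0\le n\le N$;
\item[(b)] if $j$ is positive, $G_j(n,U)\ge G_j(N,U)+\gamma_j$ for all $0\le n<N$;
\item[(c)] if $j$ is negative, $G_j(n,U)\le-\gamma_j$ for some $1\le n\le N$.
\end{enumerate}
Indeed, $G_i(n,U)\ge n(\mu_{\sigma_i}(U)-\mu_{\sigma_i}(U_i))$, with equality for some $n\ge1$, and with equality for $n=N$ if $i$ is positive. The difference in parentheses is positive for $i>j$ and negative for $i=j$.

Set $m_1=1$ and choose $m_2,\dots,m_J$ successively, each so large that Proposition \ref{prop:mixed} applies and
\begin{equation}\label{eq:masses}
m_j\gamma_j>2\sum_{i<j}m_i\max_{n\le N,\,U\in\bar I}|G_i(n,U)|\,.
\end{equation}
Then every sector with $|\n|\le N$ in which at least two valleys are occupied is unstable. It follows that
\begin{equation}\label{eq:sum}
\E(\n)+\sum_in_i\Delta_i=\sum_im_i\,G_i(n_i,U)\qquad\text{for}\ |\n|\le N\,,\ U\in\bar I\,.
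\end{equation}
For one occupied valley this is scaling. In general, $\le$ is subadditivity, and $\ge$ follows by induction on $|\n|$ from \eqref{eq:apart} and the subadditivity of $e_{\sigma_i}$.

\medskip
\emph{Step 4. Conclusion.} We have
$$
\omega E_U^{(N)}=\min_{|\n|=N}\Big(E_\omega(\n)+\sum_in_i\Delta_i\Big)\,,\qquad
\omega\widetilde E_U^{(N)}=\min_{|\n|=N}\Big(\widetilde E_\omega(\n)+\sum_in_i\Delta_i\Big)\,,
$$
and similarly in the PT approximation. Let $U\in I_j$.

Suppose that $j$ is positive. By (a), (b) and \eqref{eq:masses}, the only minimizer of \eqref{eq:sum} with $|\n|=N$ has all electrons in valley $j$. In that sector $\E<\widetilde\E$ by \eqref{eq:record}, and in all others $\E\le\widetilde\E$. Hence the PT system is bound. This strict inequality persists for small $\omega$, uniformly on $I_j$, by Proposition \ref{prop:crit}.

Suppose that $j$ is negative, so that $j>1$. Put the $n$ electrons from (c) into valley $j$ and the rest into valley $1$. By (a) and \eqref{eq:masses}, this gives a strictly lower value of \eqref{eq:sum} than any sector with $n_j=0$. Every minimizing sector thus has $n_j\ge1$, both in the PT approximation and for small $\omega$. Such a sector is unstable, by Step 3 if $n_j<N$ and by Proposition \ref{prop:fission} if $n_j=N$. By \eqref{eq:apart} the system is not bound.
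\end{proof}

\begin{remark}\label{rem:large}
For any band structure there is no binding when $U$ is large. This follows from \eqref{eq:crit} with $\ell=\ell_0$, since $E^{\ell}_\omega(\n)\to\infty$ as $U\to\infty$, while $E_\omega(\n)\le0$.
\end{remark}

\section{The criterion for break-up}

This section contains the proof of Proposition \ref{prop:crit}. The localization in $d(X)$ is that of \cite{FLST,FLS}. In those papers distant clusters are decoupled by functional integration. We use an operator argument instead, which keeps the sharp constant $2\alpha$ and applies directly to fermions.

\emph{Step 1. Ultraviolet cutoff.} Let $S_r$ denote multiplication by $\sin(r|k|)/(r|k|)$, and put $v_x^r=S_rv_x\in L^2(\R^3)$. This spreads the electron over a sphere of radius $r$. By Newton's theorem,
\begin{equation}\label{eq:newton}
\langle v_x^r,v_y^r\rangle=
\begin{cases}
\alpha/|x-y| & \text{if}\ |x-y|\ge2r\,,\\
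\alpha/r-\alpha|x-y|/(4r^2) & \text{if}\ |x-y|\le2r\,.
\end{cases}
\end{equation}
We use the commutator estimate of Lieb and Yamazaki \cite{LY},
\begin{equation}\label{eq:ly}
\pm\sqrt\omega\,\Phi(v_x-v_x^r)\le C\sqrt r\,\big(p^2+\omega H_f+\omega\big)\,.
\end{equation}
To obtain it, write $\Phi(v_x-v_x^r)=\sum_{l=1}^3[p_l,a(w_l)-a^\dagger(w_l)]$ with $w_l=k_l|k|^{-2}(v_x-v_x^r)$, note that $\sum_l\|w_l\|^2=Cr$, and apply the Schwarz inequality. In particular, $H_\omega$ is bounded below by a positive multiple of $T+\omega H_f$ minus a constant, and the energies computed with $v^r$ converge to those computed with $v$ as $r\to0$.

\medskip
\emph{Step 2. Two distant clusters.}

\begin{Lemma}\label{lem:cluster}
Let $n=|\n|$ and $U\ge2\alpha$. Suppose that $u_1,\dots,u_n\in\R^3$ are divided into two non-empty groups at distance at least $R$, and let $L\le R/8$. Let $\Psi$ be a normalized state in the sector $\n$. Assume that every $X$ in its support satisfies $d(X)\le s$ and $\max_i|x_i-u_{\pi(i)}|\le L$ for some permutation $\pi$. Then
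\begin{equation}\label{eq:cluster}
\langle\Psi|H_\omega|\Psi\rangle\ge\widetilde E_\omega(\n)+\frac{U-2\alpha}s-\frac{8\alpha n^2L}{R^2}\,.
\end{equation}
\end{Lemma}

\begin{proof}
By Step 1 we may replace $v$ by $v^r$ with $r\le R/8$. The support of $\Psi$ splits into separated pieces according to which electrons are near the first group, and it suffices to treat one piece. On it, $\Psi$ is antisymmetric in the electrons of each valley within each group.

Let $A$ be an operator on the electrons and $X\mapsto g_X$ a bounded function with values in some Hilbert space. Denote by $e(A,g)$ the infimum of $A+\omega H_f-\sqrt\omega\,\Phi(g_X)$, with the Fock space taken over that Hilbert space, among states with the support and symmetry just described. We need three facts:
\begin{align}
e(A,g)&=e\big(A-\|g\|^2+\|g-\bar g\|^2,\ g-\bar g\big)&&\text{if $\bar g$ is independent of $X$,}\label{eq:shift}\\
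e(A,Bg)&\ge e(A,g)&&\text{if $B$ is a linear contraction,}\label{eq:contr}\\
e(A,g\oplus k)&\ge e\big(A-\|k\|^2,\ g\big)\,.\label{eq:square}
\end{align}
The first is the unitary shift $a\to a+\bar g/\sqrt\omega$, and the third follows by completing the square. For the second, $g\mapsto Bg\oplus(1-B^*B)^{1/2}g$ is an isometry, so it does not change $e$, and one can take the vacuum as a trial state for the second component. (A monotonicity of this kind is also used in \cite{FS}.)

Write $f_X=f'+f''$ for the contributions of the two groups. Let $g'$ be $f'$ minus the sum of $v^r_{u_i}$ over the first group, and define $g''$ similarly. Put $S=S_{R/4}$. Let $G'$ lie in the closed span of the $v_x^r$ with $x$ within distance $L$ of the first group, and let $G''$ lie in the corresponding space for the second group. Newton's theorem gives $\langle G',G''\rangle=\langle SG',SG''\rangle$, and therefore
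$$
\|G'+G''\|^2\le\|G'\|^2+\|G''\|^2+\|SG'\|^2+\|SG''\|^2\,.
$$
Thus a fixed contraction maps $g'\oplus g''\oplus Sg'\oplus Sg''$ to $g'+g''$. We apply \eqref{eq:shift}, \eqref{eq:contr} and \eqref{eq:square}, and then \eqref{eq:shift} backwards. The result is
$$
e(A,f'+f'')\ge e\big(A-2\langle f',f''\rangle-\|Sg'-Sg''\|^2,\ f'\oplus f''\big)\,.
$$

Take $A=T+UV_C$. On the right side each group has its own field, so the two groups contribute at least $\widetilde E_\omega(\n)$. By \eqref{eq:newton}, the term $2\langle f',f''\rangle$ reduces the repulsion between them from $U$ to $U-2\alpha$. Finally, \eqref{eq:newton} gives $\|S(v_x^r-v_u^r)\|^2\le8\alpha L/R^2$ for $|x-u|\le L$, and so $\|Sg'-Sg''\|^2\le8\alpha n^2L/R^2$.
\end{proof}

\emph{Step 3. Localization.} Choose a partition of unity $\sum_{j\ge0}\varphi_j^2=1$ on $[0,\infty)$, with $\varphi_0$ supported in $[0,\ell]$ and $\varphi_j$ supported in $[2^{j-2}\ell,2^j\ell]$ for $j\ge1$, such that $\sum_k|\varphi_k'|^2\le C(2^j\ell)^{-2}$ on the support of $\varphi_j$. We localize with the symmetric Lipschitz functions $\varphi_j(d(X))$. In region $j$ the localization error is at most $C_0(2^j\ell)^{-2}$. Region $0$ gives the second term in \eqref{eq:crit}.

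For $j\ge1$ put $s=2^j\ell$ and $L=\delta s$. Let $\chi$ be the normalized Dirichlet ground state of the unit ball. For $u\in\R^{3n}$ define
\begin{equation}\label{eq:Fu}
F_u(X)=\bigg(\frac1{n!}\sum_\pi\prod_{i=1}^nL^{-3}\chi\Big(\frac{x_i-u_{\pi(i)}}L\Big)^2\bigg)^{1/2}.
\end{equation}
These functions are symmetric, so they respect the statistics; compare \cite{LL}. They satisfy $\int F_u^2\,du=1$ and, by the Schwarz inequality, $\int|\nabla F_u|^2\,du\le n\pi^2/L^2$. We localize once more, using the $F_u$.

Let $\delta\le1/(64N)$. If $F_u\,\varphi_j(d(X))$ does not vanish identically, then $d(u)\ge s/4-2L\ge s/8$. Projecting onto the line through the two most distant points, we see that the $u_i$ split into two groups at distance at least $R=s/(8N)$. By Lemma \ref{lem:cluster}, the energy in region $j$, including all errors, is at least
$$
\widetilde E_\omega(\n)+\frac{\epsilon-512\,\alpha N^4\delta}s-\frac{C_0+N\pi^2\delta^{-2}}{s^2}\,.
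$$
We choose $\delta$ small and then $\ell_0$ large, and \eqref{eq:crit} follows.

\medskip
\emph{Step 4. The limit $\omega\to0$.} Products of an electron state and a coherent state give $E_\omega\le\E$ and $E_\omega^\ell\le\E^\ell$. For a lower bound on $E^\ell_\omega$ we follow Lieb and Thomas \cite{LT}. Let $0<\eta<1/4$ and $\kappa=1-\eta$.

Localizing $n^{-1}\sum_ix_i$ in a large ball costs at most $\eta$. By translation invariance we may then assume that $X$ lies in a fixed compact set. By \eqref{eq:ly} we can replace $f_X$ by $f^r_X=S_rf_X$, for small $r$, at the cost of $\eta(T+\omega H_f+\omega)$. The vectors $f^r_X$ form a compact set, so there is a finite rank projection $P$ with $\|(1-P)f_X^r\|^2\le\eta$. The modes in the range of $1-P$ contribute at least $-\eta/\kappa$.

In terms of coherent states $|z\rangle$ for the remaining modes, the Hamiltonian is an integral of $|z\rangle\langle z|$ times
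$$
\kappa T+UV_C+\kappa\,\omega\big(|z|^2-\operatorname{rank}P\big)-2\sqrt\omega\,\mathrm{Re}\langle z,f_X^r\rangle\,.
$$
In an electron state $\psi$ the mean of $f^r_X$ has squared norm at most $\alpha D(\rho_\psi)$. The expectation of the last expression is thus at least
$$
\langle\psi|\kappa T+UV_C|\psi\rangle-\kappa^{-1}\alpha D(\rho_\psi)-\omega\operatorname{rank}P
\ge(1-2\eta)\PT[\psi]-C\eta-\omega\operatorname{rank}P\,,
$$
where we used $D(\rho_\psi)\le C\langle\psi|T|\psi\rangle^{1/2}$. Letting $\omega\to0$ and then $\eta\to0$ shows that $E^\ell_\omega\to\E^\ell$.

For one electron $E_\omega=E_\omega^\ell$. By induction on $|\n|$, \eqref{eq:crit} now gives
$$
\liminf_{\omega\to0}E_\omega(\n)\ge\min\{\widetilde\E(\n),\ \E^\ell(\n)-C_0\ell^{-2}\}\ge\E(\n)-C_0\ell^{-2}\,.
$$
Since $\ell$ is arbitrary, $E_\omega\to\E$, and the PT version of \eqref{eq:crit} follows. The convergence is locally uniform in $U$, because the functions are monotone and their limits are continuous. This proves Proposition \ref{prop:crit}. \qed

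\section{The Pekar-Tomasevich approximation}

It remains to prove Propositions \ref{prop:mixed}--\ref{prop:large}. We shall use two consequences of the convexity of $D$. First, the value of \eqref{eq:pt} in a mixed state is at least its infimum over pure states. Second, the IMS formula holds as a lower bound: $\PT[\psi]$ is at least the weighted average of $\PT$ over the normalized localized states, minus the localization error.

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
Fix $\ell\ge\ell_0$ with $\epsilon/\ell>C_0/\ell^2$. Call the electrons in valley $j$ heavy and the others light, and write $\n=\n_h+\n_l$. Given a state supported in $\{d(X)\le\ell\}$, we localize the heavy electrons with the functions \eqref{eq:Fu}. This costs at most $N\pi^2/(m_jL^2)$.

If $|x-u|\le L$, Hardy's inequality gives, as quadratic forms in $y$,
$$
\left|\frac1{|x-y|}-\frac1{|u-y|}\right|\le\frac L2\left(\frac1{|x-y|^2}+\frac1{|u-y|^2}\right)\le4Lp_y^2\,.
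$$
Let $\rho_h$ and $\rho_l$ be the two densities in a localized state, and let $V_{hl}$ be the part of $V_C$ coming from heavy-light pairs. Comparing both $V_{hl}$ and the potential of $\rho_h$ with the potential of unit charges at the $u_i$, we find
$$
\iint\frac{\rho_h(x)\rho_l(y)}{|x-y|}\,dx\,dy\le\langle V_{hl}\rangle+8NL\sum_{i\ \mathrm{light}}\langle p_i^2\rangle\,.
$$
The heavy-light terms in $\PT$ are therefore at least $(U-2\alpha)\langle V_{hl}\rangle\ge\epsilon/\ell$, at the price of a factor $1-CL$ in the light kinetic energy. Here $C$ is independent of $m_j$. We pass to the reduced states of the two groups and use scaling for the light one. This yields
$$
\E^\ell(\n)\ge\E(\n_h)+\frac{\E(\n_l)}{1-CL}+\frac\epsilon\ell-\frac{N\pi^2}{m_jL^2}\,.
$$
Take $L=m_j^{-1/3}$. Since $\E(\n_h)+\E(\n_l)\ge\E(\n)$, we get \eqref{eq:unstable} for large $m_j$.
\end{proof}

For the next proof we cut the system by planes and average over their positions. Frank, Killip and Nam \cite{FKN} used this idea for the liquid drop model.

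\begin{proof}[Proof of Proposition \ref{prop:fission}]
We show that $\E^\ell\ge\E+1/(5\ell)$ for all large $\ell$. This statement is invariant under scaling, so we may assume $m_j=1$. After localizing $N^{-1}\sum_ix_i$ in a ball of radius $\ell$, at a cost of at most $\pi^2/\ell^2$, it is enough to prove
\begin{equation}\label{eq:gap}
\PT[\psi]\ge e_1(N,U)+(4\ell+2)^{-1}
\end{equation}
for states with all $|x_i|\le2\ell$. Since $e_1(N,U)\le Ne_1(1,U)<0$, we may assume that $\PT[\psi]\le0$.

Let $\rho=\rho_\psi$. The Lieb-Oxford and Lieb-Thirring inequalities \cite{LS} state that
$$
\langle V_C\rangle\ge\tfrac12D(\rho)-1.68\int\rho^{4/3}\qquad\text{and}\qquad\langle T\rangle\ge c\int\rho^{5/3}\,.
$$
Together with $U\geq 2\alpha$ and $\int\rho^{4/3}\le(N\int\rho^{5/3})^{1/2}$, they imply $\int\rho^{5/3}\le CN$. By the Hardy-Littlewood-Sobolev and H\"older inequalities,
\begin{equation}\label{eq:hls}
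\iint\frac{\rho(x)\rho(y)}{|x-y|^2}\,dx\,dy\le C\|\rho\|_{3/2}^2\le CN^{4/3}\,.
\end{equation}

Let $\vartheta$ be $0$ on $(-\infty,-1]$, $\pi/2$ on $[1,\infty)$ and affine in between. Put $w=N^{-1/9}$. For a unit vector $\nu$ and $s\in\R$, let $\chi_+(x)$ and $\chi_-(x)$ be the sine and cosine of $\vartheta((x\cdot\nu-s)/w)$. For large $|a|$, the map $u\mapsto\chi_-u+(\chi_+u)(\cdot-a)$ is an isometry on functions supported in $\{|x|\le2\ell\}$. We apply it to every electron, use the result as a trial state, and let $|a|\to\infty$. This gives
\begin{align}\nonumber
\PT[\psi]-e_1(N,U)\ge{}&U\Big\langle\sum_{i<k}\frac{\kappa(x_i,x_k)}{|x_i-x_k|}\Big\rangle-\alpha\iint\frac{\kappa(x,y)\rho(x)\rho(y)}{|x-y|}\,dx\,dy\\
&-\int\rho\,\big(|\nabla\chi_+|^2+|\nabla\chi_-|^2\big)\,dx\,,\label{eq:cut}
\end{align}
where $\kappa(x,y)=\chi_+(x)^2\chi_-(y)^2+\chi_-(x)^2\chi_+(y)^2$. The right side vanishes for $|s|>2\ell+1$.

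If $\xi$ and $\xi'$ are independent random variables with distribution function $\sin^2\vartheta$, then
$$
\int_\R\kappa(x,y)\,ds=\mathbb E\,\big|\nu\cdot(x-y)-w(\xi-\xi')\big|\,.
$$
This equals $|\nu\cdot(x-y)|$ if that number is at least $2w$, and otherwise exceeds it by an amount between $0$ and $2w$. Its average over $\nu$ thus lies between $\frac12|x-y|$ and $\frac12|x-y|+4w^2/|x-y|$. We integrate \eqref{eq:cut} over $|s|\le2\ell+1$, average over $\nu$ and use \eqref{eq:hls}:
\begin{align*}
(4\ell+2)\big(\PT[\psi]-e_1(N,U)\big)&\ge\frac U4N(N-1)-\frac\alpha2N^2-Cw^2N^{4/3}-\frac{\pi^2N}{8w}\\
&\ge\frac\epsilon8N^2-CN^{10/9}\,.
\end{align*}
If $C_1$ is large, the right side is at least $1$. This is \eqref{eq:gap}.
\end{proof}

We now come to Proposition \ref{prop:large}. As $\sigma\to0$ the electrons behave like charged bosons moving in a plane, for which Dyson's exponent $7/5$ \cite{Dy,CLY} is replaced by $3/2$. We need this only in a rough form, and we prove the two required bounds directly. Constants depend only on $\alpha$ from now on.

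\begin{Lemma}[\textbf{Lower bound}]\label{lem:lower}
For all $n\ge1$, $\sigma>0$ and $U\ge2\alpha$ one has $e_\sigma(n,U)\ge-Cn^{14/9}$.
\end{Lemma}

\begin{proof}
Let $T_\perp=\sum_ip_{i,\perp}^2$. We shall show that for $n$ particles with charges $q_i=\pm1$, and without any symmetry assumption,
\begin{equation}\label{eq:charges}
\sum_{i\ne k}\frac{q_iq_k}{|x_i-x_k|}\ge-Cn^{5/18}\,(T_\perp+n)\,.
\end{equation}
By scaling, $T_\perp+n$ can then be replaced by $\lambda T_\perp+n/\lambda$ for any $\lambda>0$. As observed in \cite{BFL}, $2\langle V_C\rangle-D(\rho_\psi)$ is the Coulomb energy of the state $\psi\otimes\psi$ when the two factors carry opposite charges. The lemma follows on taking $\lambda$ to be a small multiple of $n^{-5/18}$.

Let $b_r$ be the characteristic function of the ball of radius $r$. By the formula of Fefferman and de la Llave \cite{FdL}, the left side of \eqref{eq:charges} equals
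$$
\frac1\pi\int_0^\infty I_r\,\frac{dr}{r^5}\,,\qquad I_r=\sum_{i\ne k}q_iq_k\,(b_r*b_r)(x_i-x_k)\,.
$$
Put $\delta=1/100$. By H\"older's inequality and the embedding $H^1(\R^2)\subset L^{2/\delta}(\R^2)$,
\begin{equation}\label{eq:pairs}
\sum_{i\ne k}1\big(|x_{i,\perp}-x_{k,\perp}|\le s\big)\le Cs^{2-2\delta}\,n\,(T_\perp+n)\,.
\end{equation}
We distinguish three ranges of $r$.

Since $b_r*b_r$ is positive definite, $I_r\ge-Cnr^3$. Hence the range $r\ge n^{-1/4}$ contributes at least $-Cn^{5/4}$. By \eqref{eq:pairs}, $I_r\ge-Cr^{5-2\delta}n(T_\perp+n)$. Hence the range $r\le n^{-3/4}$ contributes at least $-Cn^{1/4+3\delta/2}(T_\perp+n)$.

For $n^{-3/4}\le r\le n^{-1/4}$ put
$$
a=r^{1/2}n^{-1/8}\ge r\,,\qquad\theta=r^2/a^2\,,\qquad\tau=n^{-3/4}/r\le1\,.
$$
Let $\zeta$ be the convolution square of the uniform probability density on a disc of radius $a$, and let $g=b_r-\zeta*b_r$, with convolution in $x_\perp$ only. Then $|g|\le1$ and $g$ is supported in $Q=[-3a,3a]^2\times[-r,r]$. On each horizontal section of $Q$, the mean of $g$ is zero and the mean of $g^2$ is at most $\theta$. Since $0\le\widehat\zeta\le1$, the function $b_r*b_r-g*g$ is positive definite, and its value at the origin is at most $2\langle b_r,\zeta*b_r\rangle\le Cr^3\theta$. Therefore
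$$
I_r\ge\int_{\R^3}Z_u\,du-Cnr^3\theta\,,\qquad Z_u=\sum_{i\ne k}q_iq_k\,g(x_i-u)\,g(x_k-u)\,.
$$

To estimate $Z_u$, fix all vertical coordinates, the set of particles in $Q+u$, and the positions of the other particles. Let $M$ be the number of particles in $Q+u$. If $M\le1$, then $Z_u=0$. Otherwise regard $Z_u$ as an operator in the horizontal coordinates of these $M$ particles, each ranging over a square. Let $P_i$ project onto functions that are constant in the $i$-th of them, and put $P=\prod_iP_i$ and $n_+=\sum_i(1-P_i)\ge1-P$. The properties of $g$ give
$$
PZ_uP=0\,,\qquad\|Z_uP\|^2\le2\theta^2M^2\,,\qquad Z_u\ge-\sum_ig(x_i-u)^2\ge-2\theta M-2n_+\,.
$$
For the last inequality we used $g^2\le2P_ig^2P_i+2(1-P_i)g^2(1-P_i)$. We decompose $Z_u$ with respect to $P$ and $1-P$ and apply the Schwarz inequality, which gives
$$
Z_u\ge-3\tau\theta^2M^2-4\tau^{-1}n_+\,.
$$
Here $M^2\le2M(M-1)$. By Poincar\'e's inequality, $n_+$ is at most $Ca^2$ times the horizontal kinetic energy inside $Q+u$. Integrating over $u$ and using \eqref{eq:pairs}, we obtain
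$$
\frac{I_r}{r^4}\ge-C\Big(\frac r{a^2}+\tau rn\,a^{-2\delta}+\frac{a^4}{\tau r^3}\Big)(T_\perp+n)\ge-Cn^{1/4+3\delta/2}\,(T_\perp+n)\,.
$$
Integration against $dr/r$ produces a factor $\ln n$. Since $1/4+3\delta/2<5/18$, this proves \eqref{eq:charges}.
\end{proof}

\begin{Lemma}[\textbf{Upper bound}]\label{lem:upper}
For every sufficiently large $M$ and every $U\ge2\alpha$ there is a $\sigma\in(0,1]$ such that
\begin{equation}\label{eq:upper}
e_\sigma(M,U)\le-cM^{3/2}+C(U-2\alpha)M^{9/4}\,.
\end{equation}
\end{Lemma}

\begin{proof}
It is enough to achieve such a bound with a wave function on $(\R^2)^M$, for the functional \eqref{eq:pt} with kinetic energy $T_\perp$ and with all charges in one plane. Indeed, multiply such a function by $M$ vertical orbitals with disjoint supports in a short interval, take all spins up, and antisymmetrize. The terms in the antisymmetrization have disjoint supports, so the energy is unaffected by it. As the interval shrinks, the Coulomb terms converge to the planar ones. Afterwards we choose $\sigma$ so small that the vertical kinetic energy is negligible.

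We use a simple pairing state in the spirit of \cite{Dy}. Let $\phi_0,\dots,\phi_K$ be the lowest Dirichlet eigenfunctions of the unit square, taken as products of sines. Here $K=\lfloor\eta\sqrt M\rfloor$ with a small constant $\eta$. For $A\subset\{1,\dots,K\}$, let $|A\rangle$ be the normalized bosonic state with two particles in each $\phi_a$, $a\in A$, and the other $M-2|A|$ particles in $\phi_0$. With $\gamma=1/4$ put
$$
\psi=(1+\gamma^2)^{-K/2}\sum_A(-\gamma)^{|A|}\,|A\rangle\,.
$$
The eigenvalues involved are at most $CK$, so $\langle T_\perp\rangle\le CM+CK^2\le CM$.

Let $v=|x|^{-1}*\phi_0^2$, which is bounded, and put
$$
W=\sum_{i<k}w(x_i,x_k)\,,\qquad w(x,y)=|x-y|^{-1}-v(x)-v(y)+D(\phi_0^2)\,.
$$
From this definition and $D(\rho_\psi-M\phi_0^2)\ge0$ we get
\begin{equation}\label{eq:W}
\langle V_C\rangle-\tfrac12D(\rho_\psi)\le\langle W\rangle+CM\,,\qquad\langle V_C\rangle\le\langle W\rangle+CM^2\,.
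\end{equation}

We expand $W$ in the creation and annihilation operators $b_a^\dagger,b_a$ of the $\phi_a$. We have $\int w(x,y)\phi_0(y)^2\,dy=0$, and every excited orbital has even occupation. Therefore only two kinds of terms have non-zero expectation. The first kind adds up to
$$
\sum_{a=1}^KD(\phi_0\phi_a)\Big(b_a^\dagger b_a\,b_0^\dagger b_0+\tfrac12\big(b_a^{\dagger2}b_0^2+b_0^{\dagger2}b_a^2\big)\Big)\,.
$$
More than $M/2+1$ particles are in $\phi_0$, so the expectation of each bracket is at most
$$
\frac{2\gamma^2-\gamma/\sqrt2}{1+\gamma^2}\,M\le-cM\,.
$$
In the plane, $D(f)$ is a multiple of $\int|\widehat f(k)|^2|k|^{-1}dk$, so H\"older's inequality gives $D(f)\ge c\|f\|^3/\|\nabla f\|$. Since $\|\phi_0\phi_a\|\ge1$ and $\|\nabla(\phi_0\phi_a)\|\le C\sqrt K$, these terms contribute at most $-cM\sqrt K$.

The second kind is the interaction among the excited particles. There are at most $2K^2$ such pairs. By the inequality $\int|u|^2/|x|\le2\|u\|\|\nabla u\|$ on $\R^2$, each contributes at most $C\sqrt K$. Thus, for small $\eta$,
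$$
\langle W\rangle\le-cM\sqrt K+CK^{5/2}\le-c'M^{5/4}\,.
$$

Finally, we shrink all lengths by a factor $\lambda$. By \eqref{eq:W} the energy is at most
$$
C\lambda^2M-c\lambda M^{5/4}+C(U-2\alpha)\lambda M^2\,.
$$
Taking $\lambda$ to be a small multiple of $M^{1/4}$ gives \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $U=2\alpha+2\epsilon$, and let $M$ be the integer part of a small multiple of $\epsilon^{-4/3}$. By Lemma \ref{lem:upper} there is a $\sigma$ with $e_\sigma(M,U)/M\le-c\,\epsilon^{-2/3}$. Let $N$ be the smallest minimizer of $e_\sigma(n,U)/n$ among $1\le n\le M$. Then \eqref{eq:record} holds. By Lemma \ref{lem:lower},
$$
CN^{5/9}\ge-e_\sigma(N,U)/N\ge c\,\epsilon^{-2/3}\,,
$$
and therefore $N\ge c'\epsilon^{-6/5}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
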